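\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\DeclareMathOperator{\Pic}{Pic}
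\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}

\title{Twisted Derived Equivalences Between Abelian Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lane characterized twisted derived equivalence of complex abelian varieties by the existence of an isogeny with a special kernel. We find the criterion that holds over an arbitrary base. Two projective abelian schemes $X$ and $Y$ are derived equivalent for some pair of Brauer classes if and only if the kernel of some isogeny $\hat X\to Y$ has a Heisenberg extension. This is a case of a criterion that covers all torsors under abelian schemes, projective or not, and all $\Gm$-gerbes. Over finite, local and global fields of characteristic not $2$, the Heisenberg extension may be replaced by a non-degenerate alternating pairing. Over general fields it may not, even in characteristic zero.
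\end{abstract}
\maketitle

\section*{Introduction}
This paper determines the twisted Fourier-Mukai partners of abelian schemes and their torsors. Lane \cite{Lan26} proved that complex abelian varieties $X$ and $Y$ are twisted derived equivalent exactly when some isogeny $\hat X\to Y$ has kernel of the form $\bigoplus_i(\Z/m_i\Z)^2$. We replace $\Spec\CC$ by any quasi-compact and quasi-separated scheme $S$. It may be non-reduced or of mixed characteristic, and no integer is assumed to be invertible on it.

Let $H$ be a finite locally free commutative group scheme over $S$, with Cartier dual $H^D$. A \emph{Heisenberg extension} of $H$ is a central extension
$$1\to\Gm\to G\to H\to 0$$
whose commutator pairing is non-degenerate, that is, induces an isomorphism $H\to H^D$. Over $\CC$, such an extension exists if and only if $H\simeq\bigoplus_i(\Z/m_i\Z)^2$. So Lane's theorem is the case $S=\Spec\CC$ of the following.

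\begin{thmx}\label{A}
Let $X$ and $Y$ be abelian schemes over $S$, with $X$ projective over $S$. The following are equivalent.
\begin{enumerate}
\item There is a Fourier-Mukai equivalence $\Perf(X,\alpha)\simeq\Perf(Y,\beta)$ over $S$ for some torsion classes $\alpha\in H^2(X,\Gm)$ and $\beta\in H^2(Y,\Gm)$.
\item There is such an equivalence whose kernel is a vector bundle.
\item There is an isogeny $\hat X\to Y$ whose kernel has a Heisenberg extension.
\end{enumerate}
Moreover, every pair $(\alpha,\beta)$ occurring in $(1)$ also occurs in $(2)$.
\end{thmx}

Projectivity is automatic over a field, or over any normal noetherian base. Without it, equivalent abelian schemes need not admit any isogeny $\hat X\to Y$ (Remark \ref{r:nonproj}). There is nevertheless a criterion which needs neither projectivity, nor sections, nor torsion classes. For a torsor $X$ under an abelian scheme, let $\sP_X$ be the stack of fiberwise algebraically trivial line bundles on $X$. Its faithful actions on gerbes are introduced in Definition \ref{d:action}.

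\begin{thmx}\label{B}
Let $X$ be a torsor under an abelian scheme of relative dimension $g$ over $S$. Let $Y$ be any smooth proper $S$-scheme with geometrically connected fibers, and let $\sY\to Y$ be a $\Gm$-gerbe with class $\beta$. The following are equivalent.
\begin{enumerate}
\item There is a Fourier-Mukai equivalence $\Perf(X,\alpha)\simeq\Perf(Y,\beta)$ over $S$ for some $\alpha\in H^2(X,\Gm)$.
\item $Y$ is a torsor under an abelian scheme of relative dimension $g$, and $\sY$ admits a faithful action of $\sP_X$.
\end{enumerate}
\end{thmx}

When $X$ and $Y$ are abelian schemes, an action amounts to a homomorphism $f:\hat X\to Y$ together with a descent of $\sY$ to the stack $[Y/\hat X]$. The inertia of the descended gerbe gives a homomorphism $\ker f\to\hat Y$, and faithfulness means that this is injective. If $f$ is an isogeny, we recover the Heisenberg condition. In general, $\ker f$ is not assumed to be finite, or even flat.

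One would like to replace the extension in Theorem \ref{A} by its commutator pairing. This is possible over the fields of arithmetic away from characteristic $2$, but not over all fields.

\begin{thmx}\label{C}
Let $X$ be an abelian variety over a field $k$.
\begin{enumerate}
\item Suppose that $\operatorname{char}k\neq2$ and that $k$ is algebraically closed, finite, local or global. Then the twisted Fourier-Mukai partners of $X$ are exactly the varieties $T/H$, where $T$ is an $\hat X$-torsor and $H\subset\hat X$ is a finite subgroup scheme admitting a non-degenerate alternating pairing. The abelian varieties among them are exactly the quotients $\hat X/H$.
\item Over $\FF_4$, and over some finitely generated extension of $\CC$, there exist $X$ and a finite subgroup scheme $H\subset\hat X$ with a non-degenerate alternating pairing such that $X$ and $\hat X/H$ are not twisted derived equivalent.
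\end{enumerate}
\end{thmx}

Let us outline the proofs. An equivalence transports the tensor action of $\sP_X$ to a faithful action on $\sY$ (Section \ref{s:2}). The main step is to recover an equivalence from such an action (Section \ref{s:3}). Averaging the graphs of the action produces a complex $\Pi$ on $X\times\sY\times\sY$. On each geometric fiber over $X$, it is the external product of a simple sheaf with its dual. Deformation theory shows that $\Pi$ factors locally on $X$. The factorizations form a gerbe over $X$, and the tautological factor is the kernel we want. In Section \ref{s:4} we prove that a torsion gerbe on a projective torsor is equivariant for a multiple of the translation action. Convolution and Serre vanishing then let us make the action on $Y$ transitive, which gives the isogeny. Section \ref{s:5} contains the proof of Theorem \ref{C}.

\subsection*{Relationship with other work}
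The proof in \cite{Lan26} rests on Brion's classification of homogeneous projective bundles \cite{Bri13} and on the twisted derived Torelli theorem of Li, Lu and Tang \cite{LLT25}. The latter attaches a symplectic isomorphism to an equivalence over an algebraically closed field of characteristic not $2$, for Brauer classes of invertible order, and has a converse in characteristic zero. We use neither result. Over fields of characteristic zero, R.~Li \cite{Li25} showed that twisted partners of torsors are again torsors, and described them as moduli spaces. Olander \cite{Ola26} proved that twisted derived equivalent abelian varieties are isogenous in every characteristic. Supersingular abelian varieties are studied in \cite{JLL26}, and genus one curves in \cite{STV26}. Over a base, untwisted equivalences of projective abelian schemes are studied in \cite{LST10}, and twisted equivalences between torsors under dual abelian fibrations are constructed in \cite{DP08,BB09,HS26}. We know of no earlier necessary and sufficient condition for twisted equivalence over a general base.

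Several ideas are borrowed. Polishchuk \cite{Pol96,Pol02} constructs twisted equivalences from Lagrangians in symplectic abelian varieties and schemes, and our faithful actions play the role of his Lagrangians. Section \ref{s:2} is a relative form of an argument of Rouquier \cite{Rou11}, extended to gerbes by Olsson \cite{Ols25}. The use of $\Pi$ reverses Orlov's computation of the product of a kernel with its dual \cite[\S3]{Or02}. Proposition \ref{p:move} replaces the transversality lemma \cite[Lemma 2.2.7]{Pol12} used by Lane. Finally, Laga \cite{Lag25} studied which symplectic Galois modules have Heisenberg extensions and proved that some do not. Lemma \ref{l:gupta} is a version of his result, which we prove in the form we need.

\subsection*{Notation and Conventions}
Products are taken over $S$, and gerbes are $\Gm$-gerbes unless a band is specified. The letters $X$ and $Y$ denote smooth proper $S$-schemes with geometrically connected fibers, and $\sX$ and $\sY$ denote gerbes over them. Projective means admitting a relatively ample line bundle. Pullbacks, fibers, tensor products and duals of complexes are derived. All of our hypotheses concern finitely presented data, and our conclusions are stable under base change. By noetherian approximation, we may therefore take $S$ to be connected and of finite type over $\Z$ whenever convenient. For sheaves on gerbes we refer to \cite{BS21}.

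\section{Preliminaries}
This section fixes our terminology for kernels and actions and records two facts about Heisenberg extensions.

\subsection{Kernels}
A \emph{kernel} is a perfect complex on a product of two gerbes that has weight $\pm1$ on each factor. Kernels are composed by convolution along a factor on which their weights are opposite. The identity kernel $\cO_\Delta$ is the weight $(1,-1)$ part of the direct image of $\cO$ under the diagonal. A \emph{Fourier-Mukai equivalence over $S$} is a kernel $\sE$ of weight $(1,1)$ on $\sX\times\sY$ that is invertible under convolution. It identifies $\Perf(X,\alpha)$ with $\Perf(Y,\beta)$, where $\alpha=-[\sX]$ and $\beta=[\sY]$, and it does so after any base change. For smooth projective varieties over a field, every exact linear equivalence of twisted derived categories has this form \cite{CS07}.

We use the following standard facts about a perfect complex $C$ of weight $\pm1$ on $\sY_T$. The proofs in \cite[Lemma 3.31, Corollary 5.23]{Huy06} apply after trivializing the gerbe \'etale locally.
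\begin{enumerate}
\item[(K1)] If the fiber of $C$ at $t\in T$ is a sheaf, then $C$ is a $T$-flat sheaf over a neighborhood of $t$.
\item[(K2)] The set of $t$ at which the geometric fiber of $C$ is a skyscraper sheaf of length one is open. If it is all of $T$, then $C$ is a twisted line bundle on a section of $Y_T$, and we call $C$ a \emph{family of points}. The groupoid of families of points of weight $-1$ is equivalent to $\sY(T)$, by a functor that we write $y\mapsto\cO_y$.
\end{enumerate}
We also need the Grothendieck existence theorem for gerbes whose class may have infinite order (\cite[Corollary 5.26]{BP21}; see also \cite{KM23}).
\begin{enumerate}
\item[(K3)] Let $(R,\mathfrak m)$ be a complete noetherian local ring. On a gerbe over a smooth proper $R$-scheme, $R$-flat coherent sheaves of a given weight are equivalent to compatible systems of such sheaves over the rings $R/\mathfrak m^i$.
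\end{enumerate}

\subsection{Actions on Gerbes}\label{ss:actions}
Let $\mathscr{A}ut_{\sY}$ be the stack of automorphisms of $\sY$ that induce the identity on the band $\Gm$, and let $\Aut_{\sY}$ be its sheaf of isomorphism classes. An action of an abelian scheme $P$ on $\sY$ is a monoidal morphism $P\to\mathscr{A}ut_{\sY}$. It is \emph{faithful} if $P\to\Aut_{\sY}$ is a monomorphism of fppf sheaves. It is \emph{transitive} if $P$ acts transitively on every geometric fiber of $Y$.

Given an action, let $K\subset P$ be the kernel of the induced action on $Y$. For $y\in\sY(T)$, the pairs consisting of a point $\kappa$ of $K$ and an isomorphism $\kappa y\simeq y$ form a central extension $G_y$ of $K_T$ by $\Gm$. This extension depends only on the image of $y$ in $Y$. The $G_y$ therefore form a $\Gm$-torsor over $K\times Y$ which is multiplicative in $K$. It defines a homomorphism
$$\lambda:K\to\Pic_{Y/S}.$$
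The kernel of $P\to\Aut_{\sY}$ is $\ker\lambda$. In particular, it is a closed subgroup scheme of finite presentation.

Now let $X$ be a torsor under an abelian scheme $A$, and put $P=\Pic^0_{X/S}=\hat A$. The stack $\sP_X$ is a gerbe over $P$, and it is monoidal under tensor product.

\begin{defn}\label{d:action}
An \emph{action of $\sP_X$} on $\sY$ is a monoidal morphism $\rho:\sP_X\to\mathscr{A}ut_{\sY}$ that induces the identity on the automorphism groups $\Gm$. It is \emph{faithful} if the induced map $P\to\Aut_{\sY}$ is a monomorphism. Transitivity is defined as above.
\end{defn}

A point $x\in X(T)$ gives a monoidal section $\xi\mapsto L^x_\xi$ of $\sP_X\to P$ over $T$, where $L^x_\xi$ is rigidified along $x$. Thus $x$ turns $\rho$ into an action $\rho^x$ of $P_T$ on $\sY_T$. If $X$ is an abelian scheme, then $\sP_X=\hat X\times B\Gm$, and actions of $\sP_X$ are the same as actions of $\hat X$.

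\subsection{Heisenberg Extensions}
\begin{lem}\label{l:orbit}
Let $P$ act on a gerbe $\sY$ over $Y=P/K$, lifting translation, where $K$ is flat. Let $e$ be the commutator pairing of $G=G_0$. Up to sign, $\lambda(\kappa)$ is the class of the line bundle associated with the $K$-torsor $P\to Y$ and the character $e(\kappa,-)$. If $K$ is finite, then the action is faithful if and only if $G$ is a Heisenberg extension.
\end{lem}
\begin{proof}
Locally on $S$ we can lift $0$ to $\sY$, and then $[\sY/P]=BG$. The family $(G_y)$ is the pullback of the inertia of $BG$. So it is $P\times^KG$, with $K$ acting on $G$ by conjugation. On the fiber of $G$ over $\kappa$ this action is through $e(-,\kappa)$, which proves the first claim. If $K$ is finite, then $\lambda$ is, up to sign, the composite of $e:K\to K^D$ with the inclusion $K^D=\ker(\hat Y\to\hat P)\subset\hat Y$. The second claim follows.
\end{proof}

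The next lemma is Mumford's form of the Stone--von Neumann theorem. We recall the proof, since we need it for non-reduced groups.

\begin{lem}\label{l:svn}
Let $G$ be a Heisenberg extension of $H$ over an algebraically closed field. The space $W$ of weight one functions on $G$ is isomorphic to $V\boxtimes V^\vee$ as a representation of $G\times G$, where $V$ is irreducible of weight one. In particular, the order of $H$ is a square.
\end{lem}
\begin{proof}
The space $W$ is an invertible $\cO(H)$-module. The conjugation action of $H$ also makes it an $\cO(H^D)$-module, and the two structures correspond under the commutator isomorphism $H\simeq H^D$. A $G\times G$-stable subspace of $W$ is therefore a $G$-equivariant subsheaf of a line bundle on $H=G/\Gm$, so it is $0$ or $W$. Hence the convolution algebra $W^\vee$ is simple, say $W^\vee=\End(V)$.
\end{proof}

\section{The Action of the Picard Stack}\label{s:2}
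In this section we attach an action to an equivalence. From here through Section \ref{s:4}, $X$ is a torsor under an abelian scheme $A$ of relative dimension $g$, and $P=\hat A$.

\begin{prop}\label{p:action}
Let $\sE$ be an invertible kernel of weight $(1,1)$ on $\sX\times\sY$. Then $Y$ has relative dimension $g$, and there is a faithful action $\rho$ of $\sP_X$ on $\sY$ with functorial isomorphisms
\begin{equation}\label{e:action}
\sE_{\rho(L)y}\simeq\sE_y\otimes L\qquad(L\in\sP_X(T),\ y\in\sY(T)).
\end{equation}
\end{prop}
\begin{proof}
Regard $\sE$ as an equivalence from complexes of weight $-1$ on $\sY_T$ to complexes of weight $1$ on $\sX_T$. It sends $\cO_y$ to $\sE_y$. For a geometric point $y$, the largest $i$ with $\Ext^i(\cO_y,\cO_y)\ne0$ is the relative dimension of $Y$. By Serre duality, the largest $i$ with $\Ext^i(\sE_y,\sE_y)\neq0$ is $g$. So these numbers agree.

By (K2), the functor $y\mapsto\sE_y$ identifies $\sY(T)$ with the groupoid $\mathscr M(T)$ of perfect complexes on $\sX_T$ each of whose geometric fibers is some $\sE_y$. Moreover, this is an open condition on $T$. We claim that $\mathscr M(T)$ is stable under tensoring with $\sP_X(T)$.

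It is enough to check this when $S=T$ is the spectrum of an algebraically closed field $k$. The set of pairs $(L,y)$ with $\sE_y\otimes L\in\mathscr M$ is open in $P\times Y$ and contains $0\times Y$. Since $Y$ is proper, it contains $U\times Y$ for some nonempty open $U\subset P$. Every element of $P(k)$ is a sum of two elements of $U(k)$, and the claim follows.

Transporting the tensor action from $\mathscr M$ to $\sY$ gives $\rho$ and \eqref{e:action}. Convolution with $\sE^{-1}$ turns both sides of \eqref{e:action} into sheaves. The isomorphism therefore descends, and holds also when $T$ is an algebraic stack. Suppose now that $\rho(L)\simeq\mathrm{id}$. Taking for $y$ the universal point, we get $\sE\otimes L\simeq\sE$. Convolving with $\sE^{-1}$ along $\sY$ gives $\cO_\Delta\otimes L\simeq\cO_\Delta$, so $L$ is trivial. Thus $\rho$ is faithful.
\end{proof}

\section{From Actions to Equivalences}\label{s:3}
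In this section we prove the converse of Proposition \ref{p:action}.

\begin{thm}\label{t:construct}
Suppose that the geometric fibers of $Y$ are abelian varieties of dimension $g$, and let $\rho$ be a faithful action of $\sP_X$ on $\sY$. Then there are a gerbe $\sX\to X$ and an invertible kernel $\sE$ of weight $(1,1)$ on $\sX\times\sY$. If $\rho$ is transitive, then $\sE$ can be taken to be a vector bundle.
\end{thm}

\subsection{Averaging the Action}
Consider the morphism
$$q:P\times X\times\sY\to X\times\sY\times\sY,\qquad(\xi,x,y)\mapsto(x,\rho^x(\xi)y,y),$$
and let $\Pi$ be the weight $(1,-1)$ part of $Rq_*\cO$. To describe $\Pi$, let $\sW$ be the pullback of $\sY\times\sY$ along the map $P\times Y\to Y\times Y$, $(\xi,y)\mapsto(\xi y,y)$. Then $q$ factors as a $\Gm$-torsor over $X\times\sW$, with fibers $\operatorname{Isom}(\rho^x(\xi)y_2,y_1)$, followed by the projection
$$p:X\times\sW\to X\times\sY\times\sY.$$
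So $\Pi=Rp_*\sL$, where $\sL$ is the line bundle of weight $(1,-1)$ attached to this torsor. The map $p$ is proper and representable, and its source and target are smooth over $X$. Hence $\Pi$ is perfect, and its formation commutes with base change on $X$.

\begin{lem}\label{l:fiber}
Suppose that $S=\Spec k$ with $k$ algebraically closed, and let $x\in X(k)$. Let $d$ be the dimension of the kernel $K$ of the action of $P$ on $Y$. There is a simple sheaf $F_x$ of weight one on $\sY$ with the following properties.
\begin{enumerate}
\item $F_x$ is equivariant for $\rho^x$, and it is a vector bundle on a $P$-orbit.
\item $F'_x:=F_x^\vee[d]$ is a simple sheaf, and $\Pi_x\simeq F_x\boxtimes F_x'[-d]$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the action $\rho^x$ and the notation of \S\ref{ss:actions}. The group $P$ acts on $Y$ by translations. Put $N=K^0_{\mathrm{red}}$, an abelian variety of dimension $d$. The map $\lambda$ is injective. It lands in $\hat Y$, because the N\'eron--Severi group of $Y$ is torsion-free.

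We first find the orbit. The $\Gm$-torsor $G_y|_N$ is multiplicative, so its class $\nu(y)$ lies in $\hat N$. The resulting map $\nu:Y\to\hat N$ is a translate of the dual of the closed immersion $\lambda|_N$. Hence $\nu$ is smooth and surjective, with connected fibers of dimension $g-d$. As $P$ is commutative, we have $G_{\xi y}\simeq G_y$, so $\nu$ is constant on orbits. The orbits also have dimension $g-d$. It follows that the scheme $Z=\nu^{-1}(0)$ is a single orbit, isomorphic to $P/K$. Let $\sZ=\sY|_Z$, fix $z\in\sZ(k)$, and put $G=G_z$. Then $[\sZ/P]=BG$.

The torsor $G|_N$ is trivial. Since $\cO(N)=k$, its section through the identity is a homomorphism, and the commutator pairing $e$ of $G$ is trivial on $N\times K$. Thus $N$ is a central subgroup of $G$, and $\bar G=G/N$ is a central extension of the finite group scheme $K/N$.

We claim that $\bar G$ is a Heisenberg extension. Suppose that $\kappa\in K(T)$ and that $e(\kappa,-)$ is trivial. By Lemma \ref{l:orbit}, $\lambda(\kappa)$ restricts to zero in $\Pic_Z$. The kernel of $\hat Y\to\Pic_Z$ is $\lambda(N)$, because duality is exact on short exact sequences of abelian varieties. As $\lambda$ is injective, $\kappa\in N(T)$. This proves the claim.

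Let $V$ be the representation of $\bar G$ from Lemma \ref{l:svn}. Pull it back along $\sZ\to B\bar G$ and push it forward to $\sY$; call the result $F_x$. Then (1) holds, and
$$\End(F_x)=(H^0(P,\cO)\otimes\End V)^K=k.$$
The normal bundle of $Z$ is trivial of rank $d$. So $F_x^\vee[d]$ is the sheaf obtained from $V^\vee$ in the same way, and it is also simple.

It remains to compute $\Pi_x$. Factor $\sW\to\sY\times\sY$ as the $N$-torsor $p_1:\sW\to\sW/N$ followed by a finite morphism. On a fiber of $p_1$ lying over $(\bar\xi,y)\in P/N\times Y$, the bundle $\sL_x$ has class $\pm\nu(y)$. So, locally on the smooth stack $\sW/N$, it is the pullback of the Poincar\'e bundle of $N$ along the flat map $\pm\nu$. The derived direct image of the Poincar\'e bundle on $\hat N$ is $k(0)[-d]$ \cite[\S13]{Mum70}. Hence $Rp_{1*}\sL_x[d]$ is a line bundle on the closed substack lying over $P/N\times Z$.

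The top direct image commutes with base change, so we may compute this line bundle after restricting to $P\times Z$. There $\sL_x$ is a pullback along $p_1$, and its $d$-th direct image is its ordinary direct image tensored with $H^d(N,\cO)\simeq k$. Therefore $\Pi_x[d]$ is the weight $(1,-1)$ part of the \emph{underived} direct image of $\cO$ along $P\times\sZ\to\sZ\times\sZ$. This map is a flat base change of the diagonal of $BG$. So $\Pi_x[d]$ is the bundle on $\sZ\times\sZ$ associated with the space of weight one functions on $G$. Since $\cO(G)=\cO(\bar G)$, this space is $V\boxtimes V^\vee$.
\end{proof}

\subsection{Factoring a Family of Products}
\begin{lem}\label{l:factor}
Let $S$ and the $S$-scheme $T$ be of finite type over $\Z$. Let $\sG$ be a $T$-flat coherent sheaf of weight $(1,-1)$ on $(\sY\times\sY)_T$ whose geometric fibers are external products of simple sheaves. Consider the stack over $T$ of triples
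$$(F,\ F',\ F\boxtimes F'\xrightarrow{\sim}\sG),$$
where $F$ and $F'$ are flat families of simple sheaves of weights $1$ and $-1$. This stack is a gerbe, with $c\in\Gm$ acting by $(c,c^{-1})$.
\end{lem}
\begin{proof}
We first show that triples exist locally. Let $(R,\mathfrak m)$ be the completed strict henselization of $T$ at a closed point. Its residue field is algebraically closed, so there is a factorization $\sG_1\simeq F_1\boxtimes F_1'$ over $R/\mathfrak m$. By the K\"unneth formula and simplicity, the map
\begin{equation}\label{e:kunneth}
\Ext^j(F_1,F_1)\oplus\Ext^j(F_1',F_1')\to\Ext^j(\sG_1,\sG_1),\qquad(a,b)\mapsto a\boxtimes1+1\boxtimes b,
\end{equation}
is bijective for $j=1$ and injective for $j=2$.

These maps are compatible with obstruction classes and with the action of $\Ext^1$ on lifts. To see this, resolve each factor by sums of extensions by zero of twisted line bundles on affine \'etale charts, as in \cite[\S3]{Lie06}. The terms and the differentials lift across a square-zero extension of the base. The obstruction is the class of the square of a lifted differential, and $\Ext^1$ acts by changing the lifted differential. On the product resolution, $\tilde\partial\boxtimes1\pm1\boxtimes\tilde\partial'$ has square $\tilde\partial^2\boxtimes1+1\boxtimes(\tilde\partial')^2$. This gives both compatibilities.

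Suppose that we have a factorization over $R/\mathfrak m^i$. Since $\sG$ lifts to $R/\mathfrak m^{i+1}$, injectivity of \eqref{e:kunneth} for $j=2$ shows that both factors lift. By surjectivity for $j=1$, we can choose the lifts so that their product is the given lift of $\sG$. By (K3) we obtain a factorization over $R$. Artin approximation then gives one over an \'etale neighborhood of the closed point. These neighborhoods cover $T$.

Now let $(F,F')$ and $(E,E')$ be two factorizations over a $T$-scheme. The relative complex $C=R\Hom(F,E)$ is perfect, with fibers in degrees $\geq0$. So $Q=\mathcal H^0(C^\vee)$ satisfies $\Hom(F,E)=\Hom(Q,\cO)$ after any base change. Define $Q'$ from $F'$ and $E'$ in the same way. The K\"unneth formula and the simplicity of $\sG$ give $Q\otimes Q'\simeq\cO$, so $Q$ and $Q'$ are invertible. Hence the isomorphism $F\boxtimes F'\simeq\sG\simeq E\boxtimes E'$ is locally of the form $\phi\boxtimes\phi'$, with $(\phi,\phi')$ unique up to $(c,c^{-1})$. The same holds for its inverse. By simplicity, $\phi$ and $\phi'$ are isomorphisms.
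\end{proof}

\subsection{The Kernel}
\begin{proof}[Proof of Theorem \ref{t:construct}]
Take $S$ connected and of finite type over $\Z$. By Lemma \ref{l:fiber} and (K1), the integer $d$ is constant and $\Pi[d]$ is an $X$-flat sheaf. Apply Lemma \ref{l:factor} with $T=X$. We obtain a gerbe $\sX\to X$ and tautological sheaves $\sE$ and $\sE'$ on $\sX\times\sY$, of weights $(1,1)$ and $(-1,-1)$. They are flat over $\sX$, hence perfect, and their fibers are $F_x$ and $F_x'$. If $\rho$ is transitive, then $\sE$ is a vector bundle.

We will show that, on each geometric fiber over $S$, both convolutions of $\sE$ with $\sE'[g-d]$ send every skyscraper sheaf of length one to itself. This suffices. Indeed, by (K2) each convolution is then a twisted line bundle on the graph of an endomorphism of $X$ or $Y$. That endomorphism is the identity on geometric fibers, so it is an automorphism. Both convolutions are thus invertible, and so is $\sE$.

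Assume then that $S=\Spec k$ with $k$ algebraically closed. Let $\Phi$ be the functor from $\sX$ to $\sY$ with kernel $\sE$, and let $\Psi$ be the functor from $\sY$ to $\sX$ with kernel $\sE'[g-d]$. The kernel of $\Phi\Psi$ is the derived direct image of $\Pi[g]$ along $X$. Fix $x_0\in X(k)$. Since $\rho$ is the identity on $\Gm$, the formula
\begin{equation}\label{e:rigid}
L^x_\xi=L^{x_0}_\xi\otimes(L_\xi^{x_0}|_x)^{-1}
\end{equation}
shows that $\sL$ is the tensor product of $\sL_{x_0}$ with the Poincar\'e bundle on $X\times P$ or its inverse. The derived direct image on $P$ of either bundle is $k(0)[-g]$. So the kernel of $\Phi\Psi$ is the direct image of $\sL_{x_0}|_{\xi=0}$, which is $\cO_\Delta$. Thus $\Phi\Psi\simeq\mathrm{id}$.

Next let $C=\Psi\Phi(\cO_x)=\Psi(F_x)$. Its fiber at $x'$ is $R\Hom(F_{x'},F_x)[g]$. Suppose that $x'\neq x$, and consider the automorphism $(\xi,y)\mapsto(\xi,\rho^x(\xi)y)$ of $P\times\sY$. It preserves $\cO\boxtimes F_x$. By \eqref{e:rigid}, it pulls $\cO\boxtimes F_{x'}$ back to $M\boxtimes F_{x'}$ for a nontrivial $M\in\Pic^0(P)$. Taking relative Ext sheaves over $P$, we find that $W=\Ext^i(F_{x'},F_x)$ satisfies $W\otimes\cO_P\simeq W\otimes M^{-1}$. Taking global sections gives $W=0$.

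So $C$ is supported at $x$, and its fiber there lies in degrees $[-g,0]$. If the nonzero cohomology sheaves of $C$ range from degree $a$ to degree $b$, then this fiber is nonzero in degrees $a-g$ and $b$. Hence $C$ is a sheaf of finite length $\ell$, and $\Phi(C)$ is a successive extension of $\ell$ copies of $F_x$. But $\Phi(C)=\Phi\Psi(F_x)\simeq F_x$. Therefore $\ell=1$ and $C\simeq\cO_x$.
\end{proof}

The complex $\Pi$ also tells us about a kernel that is given in advance.

\begin{cor}\label{c:bundle}
If the action attached to an invertible kernel $\sE$ in Proposition \ref{p:action} is transitive, then $\sE$ is a vector bundle up to a locally constant shift.
\end{cor}
\begin{proof}
By (K1) we may work over an algebraically closed field, where $Y$ is a quotient of $P$. Fix a point $x$. By \eqref{e:action}, convolving $\sE$ with $\Pi_x$ tensors it with the derived direct image on $X$ of the family $(L^x_{-\xi})_{\xi\in P}$. This direct image is $k(x)[-g]$. Convolving the result with $\sE^{-1}$, we get
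$$\Pi_x\simeq\sE_x\boxtimes(\sE^{-1})_x[-g].$$
By Lemma \ref{l:fiber}, the left side is a nonzero vector bundle. Restricting to a point of the second factor shows that $\sE_x$ is a shifted vector bundle. We conclude by (K1).
\end{proof}

\section{Transitive Actions}\label{s:4}
In this section we modify an equivalence so that its action becomes transitive, and we deduce Theorems \ref{A} and \ref{B}.

\subsection{Lifting Translations}
The first lemma rests on a theorem of the cube for $H^2(-,\Gm)$, an idea that goes back to Hoobler \cite{Hoo72}. We give a proof that applies to every base and to classes of every order.

\begin{lem}\label{l:cube}
Let $B\to T$ be an abelian scheme over a quasi-compact and quasi-separated scheme. If $\theta\in H^2(B,\Gm)$ is killed by $n$ and vanishes along the zero section, then $[2n^2]^*\theta=0$.
\end{lem}
\begin{proof}
We may assume that $T$ is of finite type over $\Z$. We first check that $[n]^*\theta$ vanishes on geometric fibers. For the part of order prime to the characteristic, this follows from the Kummer sequence and the equality $H^2=\wedge^2H^1$ in \'etale cohomology. In characteristic $p$, the map $[p]$ factors through the absolute Frobenius, which acts on $H^2(-,\Gm)$ as multiplication by $p$. This handles the $p$-primary part. Replacing $\theta$ by $[n]^*\theta$, we may assume that $\theta$ vanishes on geometric fibers, and we must show that $[2n]^*\theta=0$.

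Let $\epsilon_j:B^3\to B^3$ set the $j$-th coordinate to zero, and consider the idempotent operator $c=\prod_{j=1}^3(1-\epsilon_j^*)$. It kills classes coming from the base. It kills $\Pic(B^3)$ after any base change, by the theorem of the cube. It also kills $H^2(\cO)$ of each fiber of $B^3$, by the K\"unneth formula. Let $\Theta=c\sigma^*\theta$, where $\sigma:B^3\to B$ is the sum. We claim that $\Theta=0$.

Let $(R,\mathfrak m)$ be the completed strict henselization of $T$ at a closed point, and let $B_i$ be the base change of $B$ to $R/\mathfrak m^i$. Apply $c$ to the exact sequences
$$H^2(B_1^3,\cO)\otimes\mathfrak m^i/\mathfrak m^{i+1}\to H^2(B^3_{i+1},\Gm)\to H^2(B_i^3,\Gm).$$
By induction, $\Theta$ vanishes on every $B_i^3$, so each $B_i^3$ carries a $\Theta$-twisted line bundle. The obstruction to choosing these compatibly lies in $\varprojlim^1\Pic(B_i^3)$. It is additive and functorial in $\Theta$, hence fixed by $c$, hence zero. By (K3) and Artin approximation, $\Theta$ vanishes \'etale locally on $T$. In the Leray spectral sequence, $c$ kills $H^2(T,\Gm)$ and $H^1(T,\Pic_{B^3/T})$. Therefore $\Theta=c^2\Theta=0$.

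Write $\theta_m=[m]^*\theta$. Pulling $\Theta$ back along $([m],[1],[-1])$ gives
$$\theta_{m+1}-2\theta_m+\theta_{m-1}=\theta_1+\theta_{-1}.$$
Thus $\theta_m=\binom{m+1}2\theta_1+\binom m2\theta_{-1}$, which vanishes for $m=2n$.
\end{proof}

\begin{lem}\label{l:lift}
Suppose that $X$ is projective and that $[\sX]$ is torsion. Then $P$ is projective, and for some $n\geq1$ the action $(a,x)\mapsto na+x$ of $A$ on $X$ lifts to an action on $\sX$.
\end{lem}
\begin{proof}
A relatively ample bundle $L$ on $X$ defines a polarization $\phi:A\to P$, so $A$ and $P$ are projective. Let $L(x)$ be the pullback of $L$ along $a\mapsto a+x$. The map $X\to P$ given by $x\mapsto L(x)\otimes[-1]^*L(x)^{-1}$ is equivariant for $2\phi$. Composing it with a suitable isogeny $P\to A$, we get a morphism $u:X\to A$ with
$$u(a+x)=ma+u(x)$$
for some $m\geq1$.

Apply Lemma \ref{l:cube} to the abelian scheme $A\times X\to X$ and to the difference of the pullbacks of $[\sX]$ along the action and the projection. For some $\ell\geq1$ we obtain a morphism of gerbes $\mu:A\times\sX\to\sX$ over $(a,x)\mapsto\ell a+x$. Composing with $\mu_0^{-1}$, we may assume that $\mu_0=\mathrm{id}$.

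The morphisms $\mu_a\mu_b$ and $\mu_{a+b}$ cover the same map. So $\mu_a\mu_b\simeq\mu_{a+b}\otimes D$ for a line bundle $D$ on $A\times A\times X$ that is trivial along $a=0$ and along $b=0$. Such bundles are classified by homomorphisms $A_X\to P_X$, and by rigidity these come from $S$. Hence $D$ is the pullback of a bimultiplicative bundle $D(a,b)$ on $A\times A$. Put $r=m\ell$ and
$$\mu'_a(x)=\mu_{ra}(x)\otimes D(a,u(x))^{-1}.$$
This lifts $(a,x)\mapsto r\ell a+x$. Since $u(r\ell b+x)=r^2b+u(x)$, the morphisms $\mu'_a\mu'_b$ and $\mu'_{a+b}$ differ by
$$D(ra,rb)\otimes D(a,r^2b)^{-1}\simeq\cO.$$
Choose an isomorphism $\mu'_a\mu'_b\simeq\mu'_{a+b}$, scaled to be the identity at $a=b=0$. The unit and associativity constraints are equalities between invertible functions on schemes $A^j\times X$. Such functions come from $S$, and the equalities hold at the origin of $A^j$. So $\mu'$ is an action.
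\end{proof}

\subsection{Modifying the Kernel}
\begin{prop}\label{p:move}
Suppose that $X$ is projective, that $[\sX]$ is torsion, and that $\sX\times\sY$ carries an invertible kernel $\sE$ of weight $(1,1)$. Let $s$ be a geometric point of $S$. Then there is another such kernel on $\sX\times\sY$ whose action is transitive on $Y_s$. In particular, $Y_s$ is an abelian variety.
\end{prop}
\begin{proof}
Let $\mu:A\times\sX\to\sX$ be the action from Lemma \ref{l:lift}. Let $M$ be relatively ample on $P$, and let $V_m\in\Perf(A)$ be the Fourier transform of $M^m$. The Fourier transform exchanges tensor product and Pontryagin product \cite{Muk87}. So $V_m$ is invertible for the Pontryagin product: its inverse is $V_{-m}$, up to a shift and a line bundle from $S$. Since $\mu$ is an action, it follows that the kernel
$$\sE_m=R(\mu\times\mathrm{id})_*(V_m\boxtimes\sE)$$
is invertible.

Now work over $s=\Spec k$, and fix $y\in\sY(k)$. For $x\in\sX(k)$, let $C_x\in\Perf(P)$ be the Fourier transform of the pullback of $\sE_y$ along $a\mapsto\mu_{-a}(x)$. This map is surjective, so $C_x\neq0$. Changing $x$ translates the map, and so tensors $C_x$ with an element of $\Pic^0(P)$. By base change and the projection formula, the fiber of $\sE_m$ at $(x,y)$ is
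$$R\Gamma(P,M^m\otimes C_x).$$
Serre vanishing holds uniformly over $\Pic^0(P)$. So for $m\gg0$ and all $x$, the $i$-th cohomology of this complex is $H^0(P,M^m\otimes\mathcal H^i(C_x))$, and it is nonzero for some $i$.

For such $m$, the complex $(\sE_m)_y$ has full support. One of its cohomology sheaves therefore has rank $r>0$. If $L\in P(k)$ fixes the image of $y$ in $Y_s$, then $(\sE_m)_y\otimes L\simeq(\sE_m)_y$ by \eqref{e:action}. Taking the determinant of that cohomology sheaf gives $L^r\simeq\cO$. So the stabilizer is finite. Since $Y_s$ is integral of dimension $g$, it is a single orbit, and hence a quotient of $P_s$.
\end{proof}

\subsection{The Criteria}
\begin{proof}[Proof of Theorem \ref{B}]
Theorem \ref{t:construct} shows that (2) implies (1). Assume (1). Proposition \ref{p:action} gives the faithful action and the relative dimension. Over a geometric point of $S$, the variety $X$ is projective and every gerbe on it is torsion. Applying Proposition \ref{p:move} over that point, we see that every geometric fiber of $Y$ is an abelian variety.

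It is standard that $Y$ is then a torsor under an abelian scheme. Indeed, $Y$ has a section \'etale locally on $S$. The group law of a fiber extends to all infinitesimal neighborhoods by \cite[Proposition 6.15]{MFK94}, and then to an \'etale neighborhood by algebraization and approximation. By rigidity, the group of translations does not depend on the section, so it descends to $S$.
\end{proof}

\begin{cor}\label{c:transitive}
Under the hypotheses of Proposition \ref{p:move}, there is an invertible kernel on $\sX\times\sY$ which is a vector bundle and whose action is transitive.
\end{cor}
\begin{proof}
We may assume that $S$ is connected. By Theorem \ref{B}, $Y$ is a torsor under an abelian scheme $B$. For the kernel given by Proposition \ref{p:move}, $P$ acts on $Y$ through a homomorphism $P\to B$, by rigidity. This homomorphism is an isogeny on one fiber, hence on all of them. Now apply Corollary \ref{c:bundle} and shift.
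\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Assume (1). Corollary \ref{c:transitive} gives (2), with the same classes. It also gives a faithful action of $\hat X$ on $\sY$ which covers translation by an isogeny $f:\hat X\to Y$. By Lemma \ref{l:orbit}, $G_0$ is a Heisenberg extension of $\ker f$. So (3) holds.

Assume (3), and let $G$ be the Heisenberg extension. Let $G$ act on $\hat X$ by translation through $\ker f$, and put $\sY=[\hat X/G]$. This is a gerbe over $Y$ on which $\hat X$ acts transitively. The action is faithful by Lemma \ref{l:orbit}. Theorem \ref{t:construct} provides a gerbe $\sX$ and an invertible kernel $\sE$ which is a vector bundle. Restricting $\sE$ to the point $0\in\sY(S)$ gives a twisted vector bundle of positive rank on $\sX$. The weight one functions on $G$ give one on $\sY$. Taking determinants, we see that both classes are torsion. So (2) holds, and (2) implies (1).
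\end{proof}

\begin{rem}\label{r:nonproj}
Theorem \ref{A} fails without projectivity. Let $X_0$ be a principally polarized complex abelian variety of dimension $g\geq2$ with $\End(X_0)=\Z$. Since $g^2>g(g+1)/2$, there is a deformation $X$ of $X_0$ over $\CC[\varepsilon]/(\varepsilon^2)$ to which the polarization does not lift. The obstruction to lifting a homomorphism is additive and lies in a complex vector space. So no nonzero element of $\Hom(\hat X_0,X_0)\simeq\Z$ lifts. For $Y=X$, condition (1) holds and condition (3) fails.

Theorem \ref{B} allows classes of infinite order. We have not determined whether condition (1) of Theorem \ref{A} would still imply (3) if such classes were allowed there. The question does not arise over a regular base, where every class is torsion.
\end{rem}

\section{Alternating Pairings}\label{s:5}
In this section we work over a field and prove Theorem \ref{C}. Part (1) is proved in \S\ref{ss:arith}. Part (2) consists of Propositions \ref{p:F4} and \ref{p:char0}.

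\subsection{Arithmetic Fields}\label{ss:arith}
\begin{prop}\label{p:theta}
Let $k$ be as in Theorem \ref{C}$(1)$. Every alternating pairing $e:H\times H\to\Gm$ on a finite commutative $k$-group scheme is the commutator pairing of a central extension of $H$ by $\Gm$.
\end{prop}
\begin{proof}
On the part of $H$ of odd order, the cocycle $(x,y)\mapsto e(x,y/2)$ defines such an extension. We may thus assume that $H$ has $2$-power order, and regard it as a module over $\Gal_k$. All Ext groups below are taken in discrete Galois modules.

Let $U$ be any Galois module with an equivariant map $e:\wedge^2H\to U$. The map $\wedge^2H\to H\otimes H$, $x\wedge y\mapsto x\otimes y-y\otimes x$, is injective, as one sees by writing $H$ as a sum of cyclic groups. Pushing out along $e$ gives an inclusion $U\subset I$ and a bilinear map $H\times H\to I$. This map is a cocycle, and it defines an equivariant central extension $G_I$ of $H$ by $I$ with commutator $e$. The quotient $G_I/U$ is commutative. Let
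$$o(e)\in\Ext^2(H,U)$$
be the coboundary of its class in $\Ext^1(H,I/U)$. The class $o(e)$ is functorial in $U$ and compatible with restriction to subgroups. It vanishes exactly when $G_I$ can be changed by a commutative extension so that $G_I/U$ splits. That is, it vanishes exactly when there is an equivariant central extension of $H$ by $U$ with commutator $e$.

Take $U=k_s^\times$, so that $o(e)\in H^2(k,H^D)$. This group is zero if $k$ is algebraically closed or finite.

For any $k$ and any $h\in H^0(k,H)$, the product of $o(e)$ with $h$ in $H^2(k,U)$ is the coboundary of the class in $H^1(k,I/U)$ of the fiber of $G_I/U$ over $h$. The fiber of $G_I$ lifts this class to $H^1(k,I)$, so the product is zero. If $k$ is local, then $o(e)=0$ by local Tate duality \cite[I.2.3, I.2.13]{Mil06}.

Now let $k$ be global. Let $J$ be the direct limit of the id\`ele groups of its finite separable extensions, and let $C=J/k_s^\times$. We use Poitou--Tate duality in the following form \cite[I.4.6, I.4.10, I.4.13]{Mil06}.
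\begin{enumerate}
\item[(a)] $\Ext^2(H,J)=\bigoplus_vH^2(k_v,H^D)$.
\item[(b)] A class in $\Ext^1(H,C)$ comes from $\Ext^1(H,J)$ if its coboundary map $H^1(k,H)\to H^2(k,C)$ kills every class that is locally trivial everywhere.
\end{enumerate}
By (a) and the local case, there is an equivariant central extension $G_J$ of $H$ by $J$ with commutator $e$. The extension $G_C=G_J/k_s^\times$ is commutative. Let $\xi\in H^1(k,H)$ be locally trivial everywhere. Its coboundary for $G_C$ is the image of its non-abelian coboundary for $G_J$. The latter lies in $H^2(k,J)=\bigoplus_v\operatorname{Br}(k_v)$ and vanishes on every decomposition group, so it is zero. By (b), we may change $G_J$ by a commutative extension so that $G_C$ splits. The preimage in $G_J$ of a splitting is the required extension by $k_s^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}$(1)$]
The statement about abelian varieties follows from Theorem \ref{A} and Proposition \ref{p:theta}. Given $T$ and $H$, choose a Heisenberg extension $G$ of $H$. By Lemma \ref{l:orbit}, applied over $\bar k$, the action of $\hat X$ on $[T/G]$ is faithful. So $T/H$ is a partner of $X$ by Theorem \ref{B}.

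Conversely, let $Y$ be a partner. By Corollary \ref{c:transitive}, $\hat X$ acts faithfully and transitively on a gerbe $\sY$ over $Y$. Let $H$ be the kernel of the action on $Y$, so that $[Y/\hat X]$ is a gerbe over $k$ banded by $H$. The inertia of $[\sY/\hat X]$ attaches functorially to each object $z$ of $[Y/\hat X]$ a central extension $G_z$ of $H$. The commutator pairings of these extensions descend to a pairing $e$ over $k$, which is non-degenerate by Lemma \ref{l:orbit}.

Since the fppf sheaf $\mathcal Ext^1(H,\Gm)$ vanishes, the central extensions with commutator $e$ form a gerbe banded by $H^D$. The morphism $z\mapsto G_z$ induces $e:H\to H^D$ on bands, so it is an equivalence. By Proposition \ref{p:theta}, the stack $[Y/\hat X]$ therefore has a $k$-point. Such a point is an $\hat X$-torsor $T$ with an equivariant map to $Y$, and then $Y\simeq T/H$.
\end{proof}

\subsection{Two Counterexamples}
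\begin{prop}\label{p:F4}
Let $\omega$ generate $\FF_4^\times$, and for $i=1,2$ let $E_i$ be the elliptic curve $y^2+\omega^iy=x^3$. There is an isogeny $E_1\to E_2$ whose kernel has a non-degenerate alternating pairing, but the two curves are not twisted derived equivalent over $\FF_4$.
\end{prop}
\begin{proof}
The curves are supersingular, so the Frobenius isogeny $E_1\to E_2$ has kernel $\alpha_2$. The pairing $(a,b)\mapsto1+ab$ on $\alpha_2$ is non-degenerate and alternating.

Suppose that $H\subset E_1$ has a Heisenberg extension. Its odd part has a non-degenerate alternating pairing and geometrically has at most two generators, so it is some $E_1[n]$. Its $2$-primary part has order $4^a$ by Lemma \ref{l:svn}, and $E_1[2^a]$ is the only subgroup scheme of this order. Hence $E_1/H\simeq E_1$. By Theorem \ref{A}, it remains to see that $E_1\not\simeq E_2$. An isomorphism between the two Weierstrass equations would multiply the coefficient of $y$ by a cube, and the only nonzero cube in $\FF_4$ is $1$.
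\end{proof}

In characteristic zero we need a pairing which is not a commutator pairing. That these exist is due to Laga \cite{Lag25}. We obtain one from the torsion in the free centre-by-metabelian group, which was found by Gupta \cite{Gup73} and explained homologically by Kuz'min and St\"ohr (see \cite{Sto87}).

\begin{lem}\label{l:gupta}
There are a finite symplectic $\FF_2$-vector space $(H,e)$ and a homomorphism $\Gamma=\Z^4\to\Sp(H)$ such that no $\Gamma$-equivariant central extension of $H$ by $\CC^\times$ has commutator $e$.
\end{lem}
\begin{proof}
Write $\Gamma=F/F'$ with $F$ free of rank four, and let $M=F'/F''$. Let $\eta\in H^2(\Gamma,M)$ be the class of $F/F''$. Up to sign, $\eta$ is represented by the relation sequence
$$0\to M\to C_1\xrightarrow{\partial}C_0\xrightarrow{\epsilon}\Z\to0,$$
where $C_1=\Z[\Gamma]^4$ and $C_0=\Z[\Gamma]$. Put $I=\ker\epsilon$, and consider the commutative diagram
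$$\begin{tikzcd}[column sep=small]
M\otimes M\arrow[r,hook]\arrow[d]&M\otimes C_1\arrow[r]\arrow[d]&C_1\otimes I\arrow[r]\arrow[d,equal]&C_0\otimes I\arrow[r]\arrow[d]&C_0\arrow[r,two heads]\arrow[d,equal]&\Z\arrow[d]\\
\wedge^2M\arrow[r,hook]&\wedge^2C_1\arrow[r]&C_1\otimes I\arrow[r]&\Sym^2C_0\arrow[r]&C_0\arrow[r,two heads]&\Z/2.
\end{tikzcd}$$
The three middle maps of the top row are $1\otimes\partial$, $\partial\otimes1$ and $\epsilon\otimes1$. Those of the bottom row are
$$a\wedge b\mapsto a\otimes\partial b-b\otimes\partial a,\qquad a\otimes i\mapsto\partial a\cdot i,\qquad ab\mapsto\epsilon(a)b+\epsilon(b)a.$$
Both rows are exact, as one sees from splittings $C_1\simeq M\oplus I$ and $C_0\simeq I\oplus\Z$ of abelian groups. The top row represents $\pm\eta\cup\eta$. The four middle terms of the bottom row are free $\Z[\Gamma]$-modules, since $\Gamma$ is torsion-free.

Put $Q=(\wedge^2M)_\Gamma$. The bottom row identifies $H_4(\Gamma,\Z/2)=\Z/2$ with the kernel of the map from $Q$ to the free abelian group $(\wedge^2C_1)_\Gamma$. Let $\tau$ generate this kernel. It generates the torsion subgroup of $Q$, so $\tau\notin2Q$. By the diagram, $\tau$ is the image of $(\eta\cup\eta)\cap[\Gamma]$, where $[\Gamma]$ generates $H_4(\Gamma,\Z)$.

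Let $R\subset\Z[\Gamma]$ be the subring fixed by $\gamma\mapsto\gamma^{-1}$. It is a finitely generated ring over which $\Z[\Gamma]$ is finite. The rule $r(m\wedge m')=rm\wedge m'$ makes $Q$ an $R$-module, because $(\gamma+\gamma^{-1})m\wedge m=0$ in $Q$. This module is finitely generated, being a quotient of $(M\otimes M)_\Gamma$. By Krull's intersection theorem applied to $Q/2Q$, there is an ideal $\mathfrak a\subset R$ of finite index with $2\in\mathfrak a$ and $\tau\notin\mathfrak aQ$.

Choose a character $\chi:Q/\mathfrak aQ\to\{\pm1\}$ with $\chi(\tau)=-1$, and put $e(m,m')=\chi(m\wedge m')$. The radical of $e$ contains $\mathfrak aM$. So the quotient $H$ of $M$ by this radical is a finite symplectic $\FF_2$-vector space with an action of $\Gamma$.

Suppose that $H$ has an equivariant extension with commutator $e$, and let $G$ be its pullback to $M$. A central extension of the free abelian group $M$ is determined by its commutator. So $G$ is isomorphic to the pushout of $F'/[F',F'']$ along $\chi$, where we identify $F''/[F',F'']$ with $\wedge^2M$. Thus $F$ acts on $G$ in two ways: through $\Gamma$, and by conjugation. Their difference is a crossed homomorphism $F\to\Hom(M,\CC^\times)$ whose restriction to $F'$ is given by $e$. By the inflation-restriction sequence, $e_*\eta=0$ in $H^2(\Gamma,\Hom(M,\CC^\times))$. But $e_*\eta\cup\eta\in H^4(\Gamma,\CC^\times)$ takes the value $\chi(\tau)=-1$ on $[\Gamma]$. This is a contradiction.
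\end{proof}

To contradict the existence of an equivalence, we must rule out all isogenies at once.

\begin{prop}\label{p:char0}
There are a finitely generated field $k\supset\CC$, a principally polarized abelian variety $X$ over $k$, and a subgroup $H\subset X[2]$ with a non-degenerate alternating pairing, such that $X$ and $Y=X/H$ are not twisted derived equivalent over $k$.
\end{prop}
\begin{proof}
Take $(H,e)$ from Lemma \ref{l:gupta}, and put $\Sigma=\Sp(H)$. Let $\tilde\Sigma$ be the group of automorphisms of the complex Heisenberg extension of $(H,e)$ that fix $\Gm$ pointwise. It is a finite group mapping to $\Sigma$. Embed $H$ equivariantly in $L/2L$, where $L$ is a free $\Z[\Sigma]$-module of finite rank. Let $\Lambda=L\oplus L^\vee$ with its standard symplectic form, and let $\Gamma(6)\subset\Sp(\Lambda)$ be the principal congruence subgroup.

The group $\Sigma\subset\Sp(\Lambda)$ acts on the moduli space $\mathcal A$ of principally polarized complex abelian varieties with level structure $\Lambda/6\Lambda$, and on its universal family. Being finite, it fixes a point of the Siegel space, and hence of $\mathcal A$. Let $W$ be the free locus in a faithful complex representation of $\Sigma$. Put
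$$U=(\mathcal A\times W)/\Sigma,\qquad k=\CC(U).$$
The universal family descends to $U$, with monodromy group $\Gamma(6)\rtimes\Sigma$. Let $X$ be its generic fiber. Then $\End(X)=\Z$, and $H\subset X[2]$ is a subgroup on which $\Gal_k$ acts through a surjection onto $\Sigma$. The quotient map $f:X\to Y$ generates $\Hom(X,Y)$, since $H\neq X[2]$. By Theorem \ref{A}, we must show that $\ker(mf)$ has no Heisenberg extension for any $m\neq0$.

Suppose that $m$ is odd. Then $H$ is the $2$-primary part of $\ker(mf)$, so it would inherit a Heisenberg extension. The commutator would be $e$, the only non-degenerate $\Sigma$-invariant pairing on $H$. This extension would give a lift of $\Gal_k\to\Sigma$ to $\tilde\Sigma$.

Let $k_0=\CC((t_1))\cdots((t_4))$, whose Galois group is $\hat\Z^4$. The homomorphism of Lemma \ref{l:gupta} defines a $\Sigma$-torsor over $k_0$. By Hilbert's Theorem 90, this torsor is the fiber of $W\to W/\Sigma$ over a $k_0$-point. Using the fixed point of $\mathcal A$, we see that it is also the fiber of $\mathcal A\times W\to U$ over a $k_0$-point. Completing the smooth variety $U_{k_0}$ at this point embeds $k$ in a field $k_1=k_0((s_1))\cdots((s_n))$, over which the torsor is pulled back from $k_0$. The surjection $\Gal_{k_1}\to\Gal_{k_0}$ splits. So our lift would give a lift of $\Z^4\to\Sigma$ to $\tilde\Sigma$, contrary to Lemma \ref{l:gupta}.

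Suppose that $m$ is even, and put $K=\ker(mf)$. Then $K[2]=X[2]$ and $K/2K\simeq Y[2]$. A non-degenerate pairing on $K$ would make these Galois modules dual. Since $\Gamma(6)$ acts trivially on $X[2]$, it suffices to show that it acts nontrivially on $Y[2]$.

Write $H=\Lambda'/\Lambda$ with $\Lambda'\subset\frac12L\oplus L^\vee$, so that $Y[2]=\Lambda'/2\Lambda'$. Choose $\ell\in L\smallsetminus2L$ with $\ell/2\in\Lambda'$, and $v\in L^\vee$ with $\langle\ell,v\rangle$ odd. The transvection $z\mapsto z+6\langle z,v\rangle v$ lies in $\Gamma(6)$. It moves $\ell/2$ by $3\langle\ell,v\rangle v$, which does not lie in $2\Lambda'\subset L\oplus2L^\vee$.
\end{proof}

\end{document}
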